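\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{co}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\G}{\mathrm{G}_2}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}

\begin{document}
\title[Killing spinor equations with prescribed scalar curvature]
{Killing spinor equations in dimension $7$ with prescribed dilation and scalar curvature}
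\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on every closed spin $7$-manifold an arbitrary function and an arbitrary negative function occur together as the dilation and the Riemannian scalar curvature of a smooth solution to the Killing spinor equations. In particular, there is always a cocalibrated $\G$-structure of pure type $W_3$ with constant scalar curvature. We determine the uniform closure of the set of solutions with given dilation and given negative scalar curvature. If only the dilation is fixed, the metrics of the solutions are uniformly dense in the space of all Riemannian metrics.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\noindent
A supersymmetric string background with dilation $\Phi$ and NS $3$-form $H$ carries a spinor field $\Psi$ such that
\begin{equation}\label{ks}\tag{$*$}
\nabla^T\Psi=0,\qquad (d\Phi-\tfrac12H)\cdot\Psi=0,
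\end{equation}
where $\nabla^T$ is the metric connection with skew-symmetric torsion $T=H$ \cite{Stro}. In dimension $7$ the spinor defines a $\G$-structure with fundamental $3$-form $\omega$. Friedrich and Ivanov \cite{FI0,FI} showed that \eqref{ks} is equivalent to
\begin{equation}\label{sol}
d*\omega=\theta\wedge*\omega,\qquad (d\omega,*\omega)=0,\qquad \theta=-2\,d\Phi .
\end{equation}
A structure satisfying the first equation is called \emph{integrable}, and $\theta$ is its Lee form. For every integrable structure they proved the formula
\begin{equation}\label{FIscal}
\Scal^g=\tfrac1{18}(d\omega,*\omega)^2+2|\theta|^2-\tfrac12|T|^2+3\,\delta\theta .
\end{equation}
(We normalize by $|\omega|^2=7$, so that $\|T\|^2$ in \cite{FI} is $6|T|^2$.) As in \cite{FI}, we allow the dilation to be defined only locally. Thus a \emph{solution} is a $\G$-structure satisfying the first two equations in \eqref{sol} with $d\theta=0$. The solutions with constant dilation are the cocalibrated structures of pure type $W_3$, and they have $\Scal^g=-\frac12|T|^2$.

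These theorems do not tell us which dilations and which scalar curvatures occur. Compact solutions have been constructed on special manifolds, such as nilmanifolds and torus bundles over K3 surfaces \cite{FIUV,BMR,CGT}. Crowley and Nordstr\"om \cite{CN} proved an $h$-principle for cocalibrated structures (see also \cite{May}). It controls neither $(d\omega,*\omega)$ nor the curvature, and the lack of an analogous existence theorem for the pure type is pointed out in \cite{BMR}. In this paper we prove converses to the two theorems of Friedrich and Ivanov. Throughout, $M$ is a closed, connected, oriented spin $7$-manifold and all data are smooth. For a closed $1$-form $\theta$ we write $H^*_\theta(M)$ for the cohomology of $d_\theta=d-\theta\wedge$. The first result prescribes the dilation and the scalar curvature simultaneously.

\begin{thm}\label{th1}
Let $\theta$ be a closed $1$-form and $s$ a negative function on $M$. Then every homotopy class of $\G$-structures contains a solution to the Killing spinor equations with Lee form $\theta$ and
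\[
\Scal^g=s .
\]
The class of $*\omega$ in $H^4_\theta(M)$ can be prescribed as well.
\end{thm}

\noindent
The sign condition cannot be weakened to $s\le0$, $s\not\equiv0$, on any $M$ (Example~\ref{ex}). The second result says which structures can be deformed to scalar curvature $s$ by a uniformly small change.

\begin{thm}\label{th2}
Let $\theta$ be a closed $1$-form and $s$ a function on $M$.
\begin{enumerate}
\item Let $\omega$ be an integrable $\G$-structure with Lee form $\theta$ and $\Scal^g>s$. Then for each $\alpha<1$ it is a $C^\alpha$-limit of integrable $\G$-structures with the same Lee form, the same function $(d\omega,*\omega)$, and scalar curvature equal to $s$.
\item Let $s<0$. A $\G$-structure is a uniform limit of solutions with Lee form $\theta$ and $\Scal^g=s$ if and only if it is a solution with Lee form $\theta$ and $\Scal^g\ge s$.
\end{enumerate}
\end{thm}

\noindent
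By \eqref{FIscal}, convergence in $C^1$ is impossible in (1). If the scalar curvature is left free, the equations put no restriction on the uniform limits of the metrics.

\begin{thm}\label{th3}
Let $g$ be any Riemannian metric, $\theta$ a closed $1$-form and $a_*$ a function on $M$. Every homotopy class of $\G$-structures contains integrable structures with Lee form $\theta$ and $(d\omega,*\omega)=a_*$ whose metrics converge uniformly to $g$. In particular, $g$ is a uniform limit of metrics of solutions to \eqref{ks} with any given dilation.
\end{thm}

\noindent
For metrics subject to no further equation, Lohkamp \cite{Lo1,Lo2} showed that the scalar curvature can be lowered, with an arbitrarily small error, by a uniformly small deformation. Exact versions were obtained recently, see Touati and Wan \cite{TW}, the earlier work of Wan quoted there, and \cite{Ex}. Theorem~\ref{th2} is the corresponding statement for the system \eqref{sol}. Our results concern \eqref{ks} only; the Bianchi identity for $dH$ is not imposed. For a fixed dilation we also do not classify the scalar curvatures that fail to be negative everywhere.

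The proofs use convex integration \cite{Gr1}. We add rotating waves in the manner of Nash \cite{N1}. Their size governs the scalar curvature, and their sense of rotation governs $(d\omega,*\omega)$; they resemble the Beltrami waves of \cite{DS}. Feeding the errors back into the amplitudes, an idea of K\"all\'en \cite{Ka}, gives approximate solutions of arbitrary order. Expansions of arbitrary order also appear in \cite{TW}, where the remaining error is removed by elliptic theory. The linearization of our system need not have surjective symbol. We therefore repeat the wave construction with smoothing \cite{N2} and let its order tend to infinity.

\section{Algebraic properties of $\G$-structures}\noindent
Since the orientation is fixed, a $\G$-structure is determined by its $4$-form $\psi=*\omega$. Such forms are called \emph{positive}; they fill an open subbundle $\Lambda^4_+$ of $\Lambda^4=\Lambda^4_1\oplus\Lambda^4_7\oplus\Lambda^4_{27}$. The derivative of the fibre map $\psi\mapsto\omega$ is
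\begin{equation}\label{der}
\omega'u=\tfrac34*\pi_1u+*\pi_7u-*\pi_{27}u ,
\end{equation}
see \cite[Proposition 10.3.5]{J}. Fix a closed $1$-form $\theta$. For any positive $\psi$ we put, using the metric of $\psi$,
\[
a(\psi)=(d\omega,\psi),\qquad \varrho(\psi)=\pi_{27}\,d\omega,\qquad
b(\psi)=|\varrho|^2-6\,\delta\theta-\tfrac{15}4|\theta|^2 .
\]
The structure is integrable with Lee form $\theta$ exactly when $d_\theta\psi=0$. In that case \cite{FI}
\[
d\omega=\tfrac a7\,\psi+\tfrac34\,\theta\wedge\omega+\varrho,\qquad
T=\tfrac a{42}\,\omega+\tfrac14*(\theta\wedge\omega)-*\varrho ,
\]
and \eqref{FIscal} takes the form (compare \cite{Br})
\begin{equation}\label{scal}
2\,\Scal^g=\tfrac3{28}\,a^2-b .
\end{equation}
So our task is to prescribe $a$ and $b$ by adding $d_\theta$-exact forms to $\psi$.

Let $\nabla$ be the Levi-Civita connection of a fixed auxiliary metric. Since $\nabla\omega=\omega'\nabla\psi$, we have
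\[
a=\cA\,\nabla\psi,\qquad \varrho=\cP\,\nabla\psi,\qquad \delta\theta=\cD\,\nabla\psi+\cD_0 ,
\]
with coefficients that are smooth functions on $\Lambda^4_+$. Here
\[
\cA(\xi\otimes u)\,\vol=\omega\wedge\xi\wedge\omega'u,\qquad \cP(\xi\otimes u)=\pi_{27}(\xi\wedge\omega'u).
\]
The formula for the Christoffel symbols shows that $\cD$ is the pairing of $\theta$ with a $\G$-equivariant linear map $\Lambda^1\otimes\Lambda^4\to\Lambda^1$. We write $\cA'v$ for the derivative of $\cA$ with respect to $\psi$ in the direction $v$.

A unit covector $\xi$ defines an $\mathrm{SU}(3)$-structure $(\sigma,\Omega_++i\Omega_-)$ on $\xi^\perp$ by
\[
\omega=\sigma\wedge\xi+\Omega_+,\qquad \psi=\tfrac12\sigma^2+\Omega_-\wedge\xi .
\]
Let $W_\xi$ be the space of forms $\xi\wedge\gamma$, where $\gamma\in\Lambda^3\xi^\perp$ is real and primitive of type $(2,1)+(1,2)$. It is an irreducible $\mathrm{SU}(3)$-module of real dimension $12$. Define $J=J_\xi$ on $\Lambda^4$ by $Ju=-\xi\wedge*u$. This operator depends only on $\xi$, the metric and the orientation. It vanishes on $\Lambda^4\xi^\perp$, and $J(\xi\wedge\gamma)=-\xi\wedge*_6\gamma$. Hence it is an orthogonal complex structure on $\xi\wedge\Lambda^3$ and on $W_\xi$. For any covector $\zeta\neq0$ we put $W_\zeta=W_{\zeta/|\zeta|}$. The mean value of a periodic function is denoted by $\langle\,\cdot\,\rangle$.

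\begin{lem}\label{alg}
\begin{enumerate}
\item The spaces $W_\xi$ lie in $\Lambda^4_{27}$ and span it.
\item For $u\in W_\xi$ we have $\cP(\xi\otimes u)=Ju$ and $\cA(\xi\otimes u)=\cD(\xi\otimes u)=0$. Moreover, $\cA(\xi\otimes(\xi\wedge\omega))=-4$.
\item For a loop $v(y)$ in $W_\xi$ we have $\langle(\cA'v)(\xi\otimes\dot v)\rangle=-\langle(v,J\dot v)\rangle$.
\item The form $\exp(tJ)\psi$ is positive and induces the same metric as $\psi$.
\end{enumerate}
\end{lem}
\begin{proof}
By Schur's lemma every $\mathrm{SU}(3)$-equivariant map from $W_\xi$ to a module of dimension at most $7$ vanishes. This gives $W_\xi\subset\Lambda^4_{27}$ and $\cA(\xi\otimes u)=\cD(\xi\otimes u)=0$. The span of the $W_\xi$ is $\G$-invariant, so (1) follows. For $u\in W_\xi$, \eqref{der} gives $\xi\wedge\omega'u=Ju$. For $u=\xi\wedge\omega\in\Lambda^4_7$ it gives $\omega\wedge\xi\wedge\omega'u=-u\wedge*u=-4\,\vol$. This proves (2). Differentiating the formula for $\cA$ and using $\cA(\xi\otimes\dot v)=0$, we obtain
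\[
(\cA'v)(\xi\otimes\dot v)\,\vol=\omega'v\wedge\xi\wedge\omega'\dot v+\omega\wedge\xi\wedge\omega''(v,\dot v).
\]
The first term is $-(v,J\dot v)\vol$ and the second is a derivative with respect to $y$, which proves (3). Finally, $\exp(tJ)$ fixes $\sigma^2$ and rotates the phase of $\Omega_++i\Omega_-$. So $\exp(tJ)\psi$ is the image of $\psi$ under an element of $\mathrm U(3)\subset\mathrm{SO}(7)$.
\end{proof}

\section{Integrable $\G$-structures with almost prescribed metric}\noindent
The rotations in Lemma~\ref{alg}\,(4) can make a positive form almost exact without changing its metric.

\begin{pro}\label{metric}
Let $\psi_0$ be a positive $4$-form with metric $g$. There are $d_\theta$-exact positive forms, homotopic to $\psi_0$, whose metrics converge uniformly to $g$.
\end{pro}
\begin{proof}
Fix $\eta>0$. Cover $M$ by finitely many open sets $V_\alpha$, each carrying a $g$-orthonormal coframe $e_1,\dots,e_7$ and functions $f_1,\dots,f_7$ with $|df_i-e_i|<\eta$. After refining the cover, no point lies in more than $8$ of these sets. Choose $\chi_\alpha\in C^\infty_c(V_\alpha)$ such that at every point some $\chi_\alpha$ equals $1$. Let $\kappa$ be a zero of the Bessel function $\mathcal J(t)=\langle\cos(t\sin y)\rangle$.

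Number the pairs $(\alpha,i)$ lexicographically by $l=1,\dots,n$, and write $e_l,f_l$ for the corresponding $1$-form and function. Put
\[
R_l(y)=\exp(\kappa\chi_\alpha\sin y\cdot J_{e_l}),\qquad \Pi_l=\langle R_l\rangle ,
\]
both extended by the identity outside $V_\alpha$. The operator $\Pi_l$ multiplies a monomial $e_I$ of degree four by $\mathcal J(\kappa\chi_\alpha)$ if $i\in I$, and fixes it otherwise. The product of the seven operators belonging to $V_\alpha$ is therefore the scalar $\mathcal J(\kappa\chi_\alpha)^4$. This has two consequences: $\Pi_1\cdots\Pi_n=0$, and $\Pi_1\cdots\Pi_{l-1}$ preserves $e_l\wedge\Lambda^3$.

For positive numbers $\mu_l$ consider
\[
\psi_1=R_1(\mu_1f_1)\cdots R_n(\mu_nf_n)\,\psi_0 .
\]
By Lemma~\ref{alg}\,(4) this is a positive form with metric $g$. Shrinking $\kappa$ to $0$ gives a homotopy to $\psi_0$. Telescoping, we find $\psi_1=\sum_lu_l(x,\mu_lf_l(x))$, where
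\[
u_l(x,y)=\Pi_1\cdots\Pi_{l-1}\,\big(R_l(y)-\Pi_l\big)\,R_{l+1}(\mu_{l+1}f_{l+1})\cdots R_n(\mu_nf_n)\,\psi_0 .
\]
The form $u_l$ has mean zero in $y$, is supported in $\supp\chi_\alpha$, and does not depend on $\mu_1,\dots,\mu_l$. It satisfies $|u_l|\le2\sqrt7$ and $u_l=e_l\wedge(e_l\hook u_l)$. Let $\Gamma_l$ be the $y$-primitive of $e_l\hook u_l$ with mean zero, and let $\beta_l=\mu_l^{-1}\Gamma_l(x,\mu_lf_l)$. Then
\[
d_\theta\beta_l=df_l\wedge(e_l\hook u_l)+O(\mu_l^{-1}),
\]
with a constant independent of $\mu_1,\dots,\mu_l$. Choose $\mu_n,\mu_{n-1},\dots,\mu_1$ large, in this order. At most $56$ of the $u_l$ are non-zero at any point, so we obtain $|\psi_1-d_\theta\sum\beta_l|_g\le300\,\eta$. For small $\eta$ the form $d_\theta\sum\beta_l$ is thus positive and homotopic to $\psi_1$, and its metric differs from $g$ by $O(\eta)$.
\end{proof}

\section{Oscillating deformations of $\G$-structures}\noindent
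From now on $\lambda$ is a large parameter and $\|\cdot\|_m$ is the $C^m$-norm. For a family of sections and a number $\eta>0$, which may depend on $\lambda$, we write
\[
u\in S(\eta)\quad\text{if}\quad\|u\|_m\le C_m\,\eta\,\lambda^m\ \text{ for all }m\ge0,
\]
with $C_m$ independent of $\lambda$. The symbol $O(\eta)$ refers to the supremum norm only. We have $S(\eta)S(\eta')\subset S(\eta\eta')$, and $\lambda^{-1}\nabla$ preserves $S(\eta)$. A smooth function of a section in $S(1)$ with values in a fixed compact set is again in $S(1)$. The inequality $\|u\|_m^2\le C\|u\|_0\|u\|_{2m}$ shows that
\begin{equation}\label{int}
u=O(\eta)\ \text{ and }\ u\in S(\eta')\quad\Longrightarrow\quad u\in S\big(\sqrt{\eta\eta'}\big).
\end{equation}
We treat the cases of $p=1$ and $p=2$ equations together, using the notation
\[
\begin{array}{llll}
p=1:& F=a,& z(\psi)=\psi,& \cU_1=\Lambda^4_+,\\[2pt]
p=2:& F=(a,b),& z(\psi)=(\psi,\nabla\psi),& \cU_2=\{(\psi,Q):\psi\in\Lambda^4_+,\ \cP Q\neq0\}.
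\end{array}
\]

Let $\cZ$ be the bundle of pairs $(\psi,\varrho)$ with $\psi\in\Lambda^4_+$ and $0\ne\varrho\in\Lambda^4_{27}$. A \emph{patch} consists of an open set $U\subset\cZ$, a function $f$ on $M$ and smooth maps $Z,Z'$ on $U$ with values in $W_{df}$. We require at each point of $U$ that $df\ne0$, that $\varrho$ is not orthogonal to $W_{df}$, and that $Z,JZ,Z',JZ'$ are orthonormal and orthogonal to $\varrho$. By Lemma~\ref{alg}\,(1), and since $\dim_{\mathbb C}W_{df}=6$, every point of $\cZ$ lies in a patch. We pull patches back to $\cU_2$ by $(\psi,Q)\mapsto(\psi,\cP Q)$. Patches in $\cU_1$ are defined by omitting the conditions on $\varrho$.

\begin{pro}\label{wave}
Let $\cK\subset\cU_p$ be compact, $K\ge1$ and $0<c\le1$. Put $\mu=\lambda^{10}$ and let $0<\eps\le\lambda^{-4}$. Suppose that $z(\psi)\in S(1)$ takes values in $\cK$. Let $e$ be an $\mathbb R^p$-valued function with $e_1\in S(\mu\eps^2/\lambda)$. If $p=2$, assume also that
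\[
\mu\eps\le\lambda^{-c},\qquad e_2\in S(\mu^2\eps^2),\qquad e_2\ge\tfrac12\mu^2\eps^2 .
\]
\begin{enumerate}
\item For large $\lambda$ there is a $3$-form $\beta$ such that $\|\beta\|_m\le C_m\eps\mu^{m-1}$ for all $m$ and
\begin{equation}\label{acc}
|F(\psi+d_\theta\beta)-F(\psi)-e|\le\mu^{-K}.
\end{equation}
The constants and the lower bound for $\lambda$ depend only on $\cK,K,c$ and the constants in the hypotheses.
\item Suppose moreover that $p=1$, $\eps=\lambda^{-11}$ and $\nabla\psi\in S(1)$. Let $f_0$ be a fixed function. Let $X,Y\in S(1)$ be sections of $W_{df_0}$ with $(X,JY)=0$, supported in a fixed compact set on which $df_0\ne0$. Put $\xi_0=df_0/|df_0|$ and $w_0=\cos(\mu f_0)X+\sin(\mu f_0)Y$. Then there is also a $\beta$ satisfying \eqref{acc}, $\|\beta\|_m\le C_m\mu^{m-2}$ and
\[
\nabla d_\theta\beta=-\xi_0\otimes Jw_0+O(\lambda^{-1}).
\]
On passing from $\psi$ to $\psi+d_\theta\beta$, the form $\varrho$ changes by $w_0+O(\lambda^{-1})$ and the function $b-|\varrho|^2$ changes by $O(\lambda^{-1})$.
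\end{enumerate}
\end{pro}

\begin{proof}
We prove both parts at once. In part (1) we set $X=Y=0$ and $\hat\eps=\eps$. In part (2) we set $\hat\eps=\lambda\eps=\mu^{-1}$. If $p=1$ we take $c=1$.

\smallskip\noindent
\emph{Step 1: the ansatz.} Cover $\cK$ by finitely many patches and list each of them twice, once with the sign $+$ and once with the sign $-$. We obtain patches $(U_j,f_j,Z_j)$, $1\le j\le N$. Choose $\chi_j\in C_c^\infty(U_j)$ such that the $\chi_j^2$ of either sign add up to $1$ on $\cK$. We evaluate $\chi_j$ and $Z_j$ along $z(\psi)$. Let $\Sigma_j\subset M$ be the support of $\chi_j$, and let $\Sigma_0=\supp X\cup\supp Y$.

We use real trigonometric polynomials $B(x,y)=\sum_kB_k(x)e^{ik\cdot y}$ in $y=(y_0,\dots,y_N)$, with degree $\max\sum|k_j|$ bounded independently of $\lambda$. We write $B\in S(\eta)$ if this holds for all $B_k$. We call $B$ \emph{admissible} if $\supp B_k\subset\Sigma_j$ whenever $k_j\ne0$. Sums, products and derivatives of admissible polynomials are admissible.

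Let $\Lambda$ be a large constant, to be fixed in Step 4. For an admissible $\Lambda^3$-valued $B\in S(\hat\eps)$ with $\langle B\rangle=0$ we put
\[
\beta(x)=\mu^{-1}B\big(x,\ \mu f_0(x),\ \mu\Lambda f_1(x),\ \dots,\ \mu\Lambda^Nf_N(x)\big).
\]
Then $\|\beta\|_m\le C_m\hat\eps\mu^{m-1}$, which is the required bound in both parts. Let
\[
\partial=\sum_j\Lambda^jdf_j\,\frac{\partial}{\partial y_j},\qquad v=v[B]=\partial\wedge B,\qquad V=V[B]=\partial\otimes v .
\]
We denote by $L_i$ any finite sum of terms of the following kind: apply operators $\lambda^{-1}\nabla$ and $\partial/\partial y_j$ to $i$ copies of $B$, and contract the result with a coefficient in $S(1)$ that is independent of $y$. Thus $L_i\in S(\hat\eps^{\,i})$ and $\langle L_1\rangle=0$. Before the substitution for $y$ we have
\begin{equation}\label{jet}
d_\theta\beta=v+\lambda\mu^{-1}L_1,\qquad \nabla d_\theta\beta=\mu V+\lambda L_1 .
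\end{equation}

\smallskip\noindent
\emph{Step 2: expansion.} Fix $n\ge2$ so large that $\mu^2\lambda^{-nc/2}\le\mu^{-K-1}$. The functions $a$ and $b$ are polynomials in $\nabla\psi$ of degrees one and two. In $F(\psi+d_\theta\beta)-F(\psi)$ replace their coefficients by the Taylor polynomials of degree $n$ at $\psi$. This causes an error $O(\mu^2\hat\eps^{\,n+1})=O(\mu^{-K-1})$. The result is an admissible trigonometric polynomial $F^\sharp(B)$. We have $\nabla\psi\in S(\lambda)$ for $p=1$ and $\nabla\psi\in S(1)$ for $p=2$. Hence \eqref{jet} gives
\begin{equation}\label{exp}
\begin{aligned}
a^\sharp&=\mu\,\cA V+\mu\,(\cA'v)V+\lambda L_1+\lambda L_2+\mu\textstyle\sum_{i\ge3}L_i,\\
b^\sharp&=\mu\,\cB V+\mu^2|\cP V|^2+\lambda L_1+\lambda\mu L_2+\mu^2\textstyle\sum_{i\ge3}L_i ,
\end{aligned}
\end{equation}
where $\cB=2(\varrho,\cP\,\cdot)-6\cD$ and $i\le n+2$. The second line is used only if $p=2$.

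\smallskip\noindent
\emph{Step 3: the leading waves.} On $\Sigma_j$ put $\xi_j=df_j/|df_j|$ and $\kappa_j=\Lambda^j|df_j|$. A $W_{\xi_j}$-valued polynomial $v_j(x,y_j)$ with mean zero equals $v[B]$, where $B$ is the $y_j$-primitive of $\kappa_j^{-1}\xi_j\hook v_j$ with mean zero. For this $B$ we have $V=\kappa_j\xi_j\otimes\partial v_j/\partial y_j$. Given a pair $t=(t_+,t_-)\in S(1)$ of functions with a fixed positive lower bound, consider
\begin{align*}
v_0&=-(\mu\kappa_0)^{-1}J(\sin y_0\,X-\cos y_0\,Y),\\
v_j&=\chi_j\sqrt{t_\pm}\;\kappa_j^{-1}(\cos y_j\,Z_j\pm\sin y_j\,JZ_j)\qquad(j\ge1),
\end{align*}
where $\pm$ is the sign of the $j$-th patch. Let $B^0\in S(\hat\eps)$ correspond to $v_0$, and let $B^1(t)\in S(1)$ correspond to $\sum_{j\ge1}v_j$.

By Lemma~\ref{alg}\,(2) and the definition of a patch, $\cA$ annihilates $V[B^0]$ and $V[B^1]$, and $\cB$ annihilates $V[B^1]$. Products of two different waves have mean zero. For $j\ge1$ we have $\partial v_j/\partial y_j=\pm Jv_j$. Also $\langle(v_0,J\,\partial v_0/\partial y_0)\rangle=0$, because $(X,JY)=0$. Writing $q(B)=\langle(\cA'v)V\rangle$, we therefore obtain from Lemma~\ref{alg}\,(2) and (3)
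\begin{equation}\label{mean}
q\big(B^0+\eps B^1(t)\big)=\eps^2(h_+t_+-h_-t_-),\qquad \big\langle|\cP V[B^1(t)]|^2\big\rangle=t_++t_- .
\end{equation}
Here $h_\pm\in S(1)$ is the sum of $\chi_j^2/\kappa_j$ over the patches of sign $\pm$. It has a positive lower bound independent of $\lambda$. The matrix $\mathcal M$ given by $\mathcal Mt=(h_+t_+-h_-t_-,\ t_++t_-)$ has an inverse in $S(1)$, namely
\begin{equation}\label{inv}
(\mathcal M^{-1}\hat e)_\pm=\frac{h_\mp\hat e_2\pm\hat e_1}{h_++h_-}\,.
\end{equation}

\smallskip\noindent
\emph{Step 4: the correctors.} For a covector $\zeta$ define $\tau_\zeta:\Lambda^3\to\mathbb R^p$ by applying $\cA$ (if $p=1$) or $(\cA,\cB)$ (if $p=2$) to $\zeta\otimes(\zeta\wedge\gamma)$. By Lemma~\ref{alg}\,(2), the first component of $\tau_\zeta\omega$ is non-zero for $\zeta\ne0$. If $p=2$ and $u=\zeta\wedge\gamma\in W_\zeta$, then $\tau_\zeta\gamma=(0,2|\zeta|(\varrho,Ju))$. Hence $\tau_{df_j}$ is surjective along $\Sigma_j$. The pairs $(z(\psi),df_j)$ occurring there lie in a fixed compact subset of the open set on which $\tau$ is surjective.

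Put $D=(n+2)^{n+1}$. For $0<\sum|k_i|\le D$ let $j$ be the largest index with $k_j\ne0$. Then
\[
\zeta_k:=\sum_ik_i\Lambda^idf_i=k_j\Lambda^j\big(df_j+O(D/\Lambda)\big).
\]
We can thus fix $\Lambda$ so large that every $\tau_{\zeta_k}$ is uniformly surjective along the corresponding $\Sigma_j$. The leading linear part of \eqref{exp}, divided by $\mu$, is the operator $\tau B=-\sum_k\tau_{\zeta_k}(B_k)e^{ik\cdot y}$. Applying $-\tau_{\zeta_k}^*(\tau_{\zeta_k}\tau_{\zeta_k}^*)^{-1}$ to each coefficient gives a right inverse $\mathcal R$ of $\tau$ on admissible polynomials with mean zero and degree at most $D$. It preserves admissibility, the degree and each class $S(\eta)$.

\smallskip\noindent
\emph{Step 5: iteration.} Let $\vartheta=\lambda^{-3/2}$ if $p=1$ and $\vartheta=\lambda^{-c/2}$ if $p=2$. We take
\[
B=B^0+\eps B^1(t)+\eps\vartheta\,\Gamma ,
\]
where $\Gamma\in S(1)$ is admissible with mean zero. Define $\cE(t,\Gamma)$ and $\cE'(t,\Gamma)=(\cE'_1,\cE'_2)$ by
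\begin{gather*}
F^\sharp-\langle F^\sharp\rangle=\mu\eps\vartheta\,(\tau\Gamma+\cE),\\
\langle a^\sharp\rangle=\mu\eps^2\big((\mathcal Mt)_1+\cE_1'\big),\qquad
\langle b^\sharp\rangle=\mu^2\eps^2\big((\mathcal Mt)_2+\cE_2'\big).
\end{gather*}
For $p=1$ we omit the last equation and put $\cE_2'=0$. By \eqref{exp} and \eqref{mean}, and since $\hat\eps\le\lambda\eps$ for $p=1$ and $\hat\eps=\eps$ for $p=2$, we have
\[
\begin{array}{lll}
p=1:&\cE\in S\big(\vartheta^{-1}(\lambda^2\eps+\lambda^2/\mu)\big),&\cE'\in S(\lambda\vartheta+\lambda^3/\mu+\lambda^3\eps),\\[3pt]
p=2:&\cE\in S\big(\vartheta^{-1}(\mu\eps+\lambda/\mu)\big),&\cE'\in S(\vartheta+\lambda/\mu+\eps).
\end{array}
\]
The summands $\lambda\vartheta$ and $\vartheta$ in the right column bound the terms of $q(B)$ and $\langle|\cP V|^2\rangle$ that contain $\Gamma$. In both cases $\cE,\cE'\in S(\lambda^{-c/2})$. These quantities are sums of multilinear expressions in $B^0$, $B^1(t)$ and $\Gamma$, and $\sqrt t-\sqrt{t'}=(t-t')/(\sqrt t+\sqrt{t'})$. The same estimates therefore show:
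\begin{equation}\label{lip}
\text{if $(t,\Gamma)$ changes by an element of $S(\eta)$, then $(\cE,\cE')$ changes by one of $S(\lambda^{-c/2}\eta)$.}
\end{equation}

Put $\hat e_1=e_1/(\mu\eps^2)\in S(\lambda^{-1})$. Put $\hat e_2=e_2/(\mu\eps)^2\ge\frac12$ if $p=2$, and $\hat e_2=1$ if $p=1$. By \eqref{inv}, the components of $t^0=\mathcal M^{-1}\hat e$ have a fixed positive lower bound for large $\lambda$. Starting from $(t^0,\Gamma^0=0)$, define for $i<n$
\[
t^{i+1}=\mathcal M^{-1}\big(\hat e-\cE'(t^i,\Gamma^i)\big),\qquad \Gamma^{i+1}=-\mathcal R\,\cE(t^i,\Gamma^i).
\]
The degree of $\Gamma^i$ is at most $(n+2)^i$, so $\mathcal R$ is applicable. By \eqref{lip}, the $i$-th and $(i+1)$-st iterates differ by an element of $S(\lambda^{-(i+1)c/2})$. In particular, the $t^i$ keep a positive lower bound. At $(t^n,\Gamma^n)$ both $\tau\Gamma+\cE$ and $\mathcal Mt+\cE'-\hat e$ are $O(\lambda^{-nc/2})$, again by \eqref{lip}. Hence $F^\sharp-e=O(\mu^2\lambda^{-nc/2})=O(\mu^{-K-1})$, and \eqref{acc} follows. Every constant above is obtained in finitely many steps from those in the hypotheses.

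In part (2) we have $\mu\eps=\lambda^{-1}$, and $\mu V[B^0]=-\xi_0\otimes Jw_0$ after the substitution for $y$. So \eqref{jet} gives the formula for $\nabla d_\theta\beta$. Since $d_\theta\beta=O(\mu^{-1})$, the assertions on $\varrho$ and $b-|\varrho|^2$ follow from Lemma~\ref{alg}\,(2).
\end{proof}

\section{From approximate to exact solutions}\noindent
Fix a positive form $\psi_*$ and a target $F_*=a_*$ or $F_*=(a_*,b_*)$. Write $\psi_\beta=\psi_*+d_\theta\beta$. For an integer $K\ge400$ we call $\beta$ a \emph{$K$-approximation at scale $\nu$} if $\psi_\beta$ is positive and
\[
\|\beta\|_{K+6}\le\nu^{K+7},\qquad |a(\psi_\beta)-a_*|\le\nu^{-K},\qquad
|b(\psi_\beta)-b_*+\nu^{-K/4}|\le\nu^{-K}.
\]
The last condition is omitted for $p=1$. It keeps $b$ slightly below its target, which leaves room for further waves.

\begin{pro}\label{exact}
Let $\cK\subset\cU_p$ be compact and $R>0$. Let $\beta$ be a $400$-approximation at scale $\nu$ such that $\|\beta\|_p\le R$ and $z(\psi_\beta)$ takes values in $\cK$. If $\nu$ is large enough, there is a smooth $3$-form $\beta_\infty$ with
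\[
F(\psi_{\beta_\infty})=F_*,\qquad\|\beta_\infty-\beta\|_2\le2/\nu .
\]
The lower bound for $\nu$ depends only on $\cK$, $R$ and bounds for the $C^m$-norms of $\psi_*$ and $F_*$, $m\ge0$.
\end{pro}
\begin{proof}
Choose compact sets $\cK_1,\cK_2\subset\cU_p$ such that $\cK_1$ is a neighbourhood of $\cK$ and $\cK_2$ is a neighbourhood of $\cK_1$. We first prove the following.

\smallskip\noindent
\emph{Claim.} For every $K\ge400$ there is a number $N_K$ with this property. Let $\beta$ be a $K$-approximation at scale $\nu\ge N_K$ with $\|\beta\|_p\le R+1$ and $z(\psi_\beta)\in\cK_1$. Then for each $K'\in\{K,K+1\}$ there is a $K'$-approximation $\beta^+$ at scale $\nu^{20}$ such that $\|\beta^+-\beta\|_m\le1/\nu$ for $m\le K/200$.

\smallskip
Put $\lambda=\nu^2$, $\mu=\nu^{20}$ and $\eps=\nu^{-K/8}/\mu$. There are smoothing operators $\mathsf S_\lambda$ such that, for $l\le m$,
\[
\|\mathsf S_\lambda u\|_m\le C_{l,m}\lambda^{m-l}\|u\|_l,\qquad
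\|u-\mathsf S_\lambda u\|_l\le C_{l,m}\lambda^{l-m}\|u\|_m ,
\]
see \cite[Appendix A]{Ho}. Let $\beta^\flat=\mathsf S_\lambda\beta$ and $\psi^\flat=\psi_{\beta^\flat}$. Then
\begin{equation}\label{sm}
\|\beta-\beta^\flat\|_m\le C\nu^{2m-K-5}\quad(m\le K+6),\qquad
\|\beta^\flat\|_m\le C_m\lambda^{m-p}\quad(m\ge p).
\end{equation}
Here and below the constants may depend on $K$ and $R$, but not on $\beta$ or $\nu$. So $z(\psi^\flat)$ lies in $S(1)$ and takes values in $\cK_2$. Moreover $F(\psi^\flat)\in S(\lambda)$, and
\[
|F(\psi^\flat)-F(\psi_\beta)|\le C\lambda\,\|\beta-\beta^\flat\|_2\le C\nu^{1-K}.
\]
By \eqref{int}, the function $a_*-a(\psi^\flat)$ belongs to $S(\nu^{(3-K)/2})$. For $p=2$ so does $b_*-b(\psi^\flat)-\nu^{-K/4}$. We have
\[
\mu^2\eps^2=\nu^{-K/4},\qquad \mu\eps^2/\lambda=\nu^{-K/4-22}\ge\nu^{(3-K)/2},\qquad\mu\eps\le\lambda^{-1}.
\]
Hence Proposition~\ref{wave}\,(1) applies to $\psi^\flat$ with $c=1$, the exponent $K+1$, and
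\[
e_1=a_*-a(\psi^\flat),\qquad e_2=b_*-\mu^{-K'/4}-b(\psi^\flat).
\]
It yields a form $\beta'$ with $\|\beta'\|_m\le C_m\nu^{-K/8+20(m-2)}$. For $m\le K/200$ this is $O(\nu^{-40})$. Put $\beta^+=\beta^\flat+\beta'$. Then $\|\beta^+\|_{K'+6}\le C\mu^{K'+6}$. Together with \eqref{acc} and \eqref{sm}, this proves the claim for large $\nu$.

Now start from $\beta_0=\beta$, $\nu_0=\nu\ge N_{400}$ and $K_0=400$. Apply the claim repeatedly, with $\nu_{i+1}=\nu_i^{20}$. We put $K_{i+1}=K_i+1$ if $\nu_{i+1}\ge N_{K_i+1}$, and $K_{i+1}=K_i$ otherwise. Then $\nu_i\ge N_{K_i}$ for all $i$, and $K_i\to\infty$. Since $\|\beta_i-\beta\|_2\le\sum1/\nu_i\le2/\nu$, the conditions $\|\beta_i\|_p\le R+1$ and $z(\psi_{\beta_i})\in\cK_1$ persist if $\nu$ is large. For each $m$ we eventually have $\|\beta_{i+1}-\beta_i\|_m\le1/\nu_i$. So the $\beta_i$ converge in $C^\infty$, and the limit solves $F=F_*$.
\end{proof}

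\section{Prescribing the torsion and the Riemannian scalar curvature}\noindent
\textit{Proof of Theorem \ref{th3}.}
Any $\G$-structure can be deformed, by automorphisms of $TM$, into one that induces $g$. By Proposition~\ref{metric}, the given homotopy class contains a $d_\theta$-exact positive form $\psi$ whose metric is as close to $g$ as we wish. Apply Proposition~\ref{wave}\,(1) to this fixed form, with $p=1$, $K=400$, $e=a_*-a(\psi)$ and $\eps=\lambda^{-9/2}$, so that $\mu\eps^2/\lambda=1$. We obtain a $400$-approximation $\beta$ at scale $\mu$ with $\|\beta\|_1\to0$ as $\lambda\to\infty$. Proposition~\ref{exact} turns it into a $d_\theta$-exact positive form with $a=a_*$. These forms converge uniformly to $\psi$. \qed

\medskip\noindent
For $p=2$, Proposition~\ref{wave} requires $\varrho\ne0$ and can raise $b$ only by a small amount. We remove both restrictions by means of part (2) of that proposition.

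\begin{lem}\label{nonzero}
For every positive $\psi$ there are forms $\psi+d_\theta\beta$, arbitrarily $C^1$-close to $\psi$, with the same function $a$ and with nowhere vanishing $\varrho$.
\end{lem}
\begin{proof}
Cover $M$ by finitely many compact sets, each contained in a coordinate ball. Non-vanishing of $\varrho$ on a compact set is a $C^1$-open condition. So it suffices to achieve it on one set $L$ of the cover by a $C^1$-small change that keeps $a$.

Let $f_0$ be a function without critical points on the ball containing $L$. Trivialize the Hermitian bundle $W_{df_0}\cong\mathbb C^6$ over the ball, with unitary basis $u_1,\dots,u_6$, and let $\varrho^W$ be the projection of $\varrho$ onto it. The map
\[
(x,y,r,Q)\longmapsto\varrho^W(x)+r\,Q(\cos y\,u_1+\sin y\,u_2),\qquad r>0,\quad Q\in\mathrm U(6),
\]
is a submersion to $\mathbb R^{12}$, and $(x,y)$ ranges over a manifold of dimension $8$. Hence for almost all $(r,Q)$ it has no zero. Choose such a pair with $r$ small, and a cut-off function $\chi$ equal to $1$ on $L$. Apply Proposition~\ref{wave}\,(2) with $e=0$, $K=400$, $X=r\chi Qu_1$ and $Y=r\chi Qu_2$. Then apply Proposition~\ref{exact} with $p=1$, $a_*=a(\psi)$ and $\nu=\mu$. As $\lambda\to\infty$, the resulting form is at $C^1$-distance $O(r)+o(1)$ from $\psi$, and its $\varrho$ equals $\varrho(\psi)+w_0+o(1)$. For large $\lambda$ this does not vanish on $L$.
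\end{proof}

\noindent
\textit{Proof of Theorem \ref{th2}\,(1).}
Let $\psi=*\omega$, $a_*=a(\psi)$ and $b_*=\frac3{28}a_*^2-2s$. By \eqref{scal} we have to solve $(a,b)=(a_*,b_*)$, and the function $G=b_*-b(\psi)$ is positive. By Lemma~\ref{nonzero} we may assume that $\varrho(\psi)$ has no zeros. We shall construct solutions $\psi+d_\theta\beta$ with $\|\beta\|_1\to0$ and $\|\beta\|_2$ bounded. They converge to $\psi$ in $C^\alpha$ by interpolation.

Consider the compact subset
\[
\mathcal C=\big\{(\psi(x),\varrho)\in\cZ:\ \min|\varrho(\psi)|^2\le|\varrho|^2\le\max(|\varrho(\psi)|^2+G)\big\}.
\]
Cover it by patches $(U_j,f_j,Z_j,Z_j')$, $1\le j\le N$. Choose $\chi_j\in C_c^\infty(U_j)$ with $\sum\chi_j^2=1$ near $\mathcal C$, and compact neighbourhoods $U_j'\subset U_j$ of $\supp\chi_j$. Fix an integer $n$ so large that $N$ displacements of length at most $2(\max G/n)^{1/2}$ in a fibre of $\cZ$ cannot move a point of $\supp\chi_j$ out of $U_j'$.

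Let $\lambda_0\to\infty$, and put $\lambda_i=\lambda_{i-1}^{10}$, $\eta=\lambda_0^{-1/2}$ and $\ell=nN$. Starting from $\psi_0=\psi$, we construct forms $\psi_1,\dots,\psi_\ell$ in $n$ rounds of $N$ steps each. The pair $(\psi_i,\nabla\psi_i)$ will be in $S(1)$ with respect to $\lambda_i$. Suppose that the step from $\psi_i$ to $\psi_{i+1}$ is the $j$-th of its round, and that the round began with the form $\tilde\psi$. Put
\[
r=\chi_j\big(\tilde\psi,\varrho(\tilde\psi)\big)\sqrt{(G-\eta)/n},\qquad
X=r\,Z_j\big(\psi_i,\varrho(\psi_i)\big),\qquad Y=r\,Z_j'\big(\psi_i,\varrho(\psi_i)\big).
\]
We obtain $\psi_{i+1}$ from Proposition~\ref{wave}\,(2) with $\lambda=\lambda_i$, $f_0=f_j$, $e=0$ and $K=30\cdot10^\ell$.

This step moves the pair $(\psi_i,\varrho(\psi_i))$ by at most $r+o(1)$. By the choice of $n$, the pair therefore lies in $U_j'$ on the support of $r$ during the whole round. So $X$ and $Y$ are well defined and belong to $S(1)$. They are orthogonal to each other and to $\varrho(\psi_i)$, both have length $|r|$, and $(X,JY)=0$. Consequently $|\varrho(\psi_i)+w_0|^2=|\varrho(\psi_i)|^2+r^2$, and both $|\varrho|^2$ and $b$ increase by $r^2+O(\lambda_0^{-1})$. Over one round they increase by $(G-\eta)/n+O(\lambda_0^{-1})$. Inductively, each round begins at distance $o(1)$ from $\mathcal C$, where $\sum\chi_j^2=1$.

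Now put $\lambda=\lambda_\ell$ and $\mu=\lambda^{10}$. After the last round we have
\[
a(\psi_\ell)=a_*+O(\lambda^{-30}),\qquad b(\psi_\ell)=b_*-\eta+O(\eta^2),
\]
and $z(\psi_\ell)\in S(1)$ takes values in a fixed compact subset of $\cU_2$. Define $\eps$ by $\mu^2\eps^2=\eta$. Then $\mu\eps=\lambda^{-c}$ with $c=10^{-\ell}/4$. By \eqref{int},
\[
e_1:=a_*-a(\psi_\ell)\in S(\lambda^{-15})\subset S(\mu\eps^2/\lambda),\qquad
e_2:=b_*-\mu^{-100}-b(\psi_\ell)\in S(\eta),
\]
and $e_2\ge\eta/2$. We apply Proposition~\ref{wave}\,(1) with $p=2$ and $K=400$. It changes $z(\psi_\ell)$ by $O(\mu\eps)=o(1)$.

Let $\beta$ be the sum of all $\ell+1$ potentials. Then $\|\beta\|_1\to0$, $\|\beta\|_2$ is bounded, and $\|\beta\|_{406}\le C\mu^{404}$. So $\beta$ is a $400$-approximation at scale $\mu$ for $\psi_*=\psi$, and $z(\psi_\beta)$ stays in a fixed compact subset of $\cU_2$. Proposition~\ref{exact} gives the required solutions. \qed

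\section{Solutions to the Killing spinor equations with prescribed scalar curvature}\noindent
Multiplying $\psi$ by a constant $t>0$ preserves the equations $d_\theta\psi=0$ and $a=0$, and divides the scalar curvature by $\sqrt t$.

\medskip\noindent
\textit{Proof of Theorem \ref{th1}.}
The proof of Theorem~\ref{th3} gives a $d_\theta$-exact positive form $\psi$ with $a(\psi)=0$ in the given homotopy class. Let $\gamma$ represent the given class in $H^4_\theta(M)$, and put $\psi_*=\psi+\lambda^{-13}\gamma$. Then $a(\psi_*)\in S(\lambda^{-13})$. Apply Proposition~\ref{wave}\,(1) with $p=1$, $\eps=\lambda^{-11}$, $e=-a(\psi_*)$ and $K=400$, followed by Proposition~\ref{exact}. We obtain solutions $\psi^\lambda$ in the class $\lambda^{-13}[\gamma]$ that converge to $\psi$ in $C^1$. By \eqref{scal} their scalar curvatures are bounded.

The solutions $\lambda^{13}\psi^\lambda$ represent $[\gamma]$, and their scalar curvatures tend uniformly to zero. For large $\lambda$ they are therefore greater than $s$. Now apply Theorem~\ref{th2}\,(1). Its proof changes the $4$-form by a uniformly small $d_\theta$-exact form, so it preserves both the homotopy class and the cohomology class. \qed

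\medskip\noindent
\textit{Proof of Theorem \ref{th2}\,(2).}
Let $\psi$ be a solution with $\Scal^g\ge s$. Since $s<0$, the solution $t\psi$ has scalar curvature strictly greater than $s$ for every $t>1$. We apply part (1) and let $t\to1$.

Conversely, let solutions $\omega_k$ with Lee form $\theta$ and scalar curvature $s$ converge uniformly to a $\G$-structure $\omega$. The linear equation $d_\theta\psi_k=0$ passes to the limit. Integrating \eqref{scal} gives
\[
\int_M|\varrho_k|^2\,\vol_k=\int_M\big(\tfrac{15}4|\theta|_k^2-2s\big)\vol_k .
\]
So the forms $d\omega_k=\frac34\theta\wedge\omega_k+\varrho_k$ are bounded in $L^2$ and converge weakly to $d\omega$. Hence $\omega_k\wedge d\omega_k=0$ implies $\omega\wedge d\omega=0$, and $\omega$ is a solution. Finally, a theorem of Gromov \cite{Gr2} (see \cite[Theorem 1]{Ba}) states that if smooth metrics with scalar curvature at least $s$ converge uniformly to a smooth metric $g$, then $\Scal^g\ge s$. \qed

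\medskip\noindent
For constant dilation we have $\Scal^g=-\frac12|T|^2$, so Theorem~\ref{th1} gives a characterization.

\begin{co}\label{pure}
A function on $M$ is the scalar curvature of a cocalibrated $\G$-structure of pure type $W_3$ with nowhere vanishing torsion if and only if it is negative. In particular, $M$ carries such a structure with $\Scal^g=-1$.
\end{co}

\begin{exa}\label{ex}
The Motzkin form $m=x_1^4x_2^2+x_1^2x_2^4+x_3^6-3x_1^2x_2^2x_3^2$ is non-negative, but it is not a sum of squares of polynomials \cite{Mo}. Let $s\le0$ vanish at exactly one point of $M$, and let $-2s=m+|x|^8$ in coordinates centred there. Suppose that a solution with constant dilation has scalar curvature $s$. Then $-2s=|T|^2$ is locally a sum of squares of smooth functions. Comparing the lowest Taylor terms expresses $m$ as a sum of squares of cubic forms, a contradiction. So Theorem~\ref{th1} fails for this $s$. Taking the flat structure on $M=T^7$, we see that the strict inequalities in both parts of Theorem~\ref{th2} cannot be replaced by weak ones either.
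\end{exa}

\noindent
If the dilation is not fixed in advance, all scalar curvatures can be determined.

\begin{co}
A function $s$ on $M$ is the scalar curvature of a solution to \eqref{ks} with globally defined dilation and $H\not\equiv0$ if and only if $s$ is negative somewhere.
\end{co}
\begin{proof}
For a solution, \eqref{scal} reads $\Scal^g=-6\,\delta d\Phi+\frac{15}2|d\Phi|^2-\frac12|\varrho|^2$, and $|H|^2=|d\Phi|^2+|\varrho|^2$. If $H\not\equiv0$, it follows that
\[
\int_Me^{2\Phi}\,\Scal^g\,\vol=-\tfrac12\int_Me^{2\Phi}\big(9|d\Phi|^2+|\varrho|^2\big)\vol<0 .
\]
Conversely, let $(g,\omega)$ be the structure with $\Scal^g=-1$ from Corollary~\ref{pure}. By Kazdan and Warner \cite{KW}, every function that is negative somewhere is the scalar curvature of $\phi^*(e^{2f}g)$ for some function $f$ and some diffeomorphism $\phi$. The structure $e^{3f}\omega$ is a solution with Lee form $4\,df$ \cite{FI}. Hence $\pm\phi^*(e^{3f}\omega)$, with the sign chosen to match the orientation, is a solution with scalar curvature $s$. The inequality $s\not\equiv0$ forces $H\not\equiv0$.
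\end{proof}

\end{document}
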